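\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vs}{\varrho_\star}
\newcommand{\Qs}{\mathcal Q_\star}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D_n}
\newcommand{\fH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The form domain of the Hamiltonian of a quantum Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $\vs$ that minimizes the quantum free energy on $\R^d$ when the density of particles $n$ is prescribed at every point. Duboscq and Pinaud associated with $\vs$ a self-consistent quadratic form. They proved that its restriction to the span of the eigenfunctions of $\vs$ is closable, and left open whether the form is closed on its full domain. We prove that the full form is always closable, that its closure is the form of $-\log\vs$, and that it need not be closed, even for analytic positive $n$. In dimension one, for every admissible $n$, the form domain of $-\log\vs$ is an explicit weighted Sobolev space, and the form is closed if and only if $n$ satisfies a Hardy inequality. Both statements hold in any dimension for a class of densities that includes Gaussian and slower tails. Without such a restriction, both fail in every dimension $d\geq2$.
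\end{abstract}

\section{Introduction}

The subject of this article is the minimizer of the free energy
\[
F(\varrho)=\Tr(-\Delta\varrho)+\Tr(\varrho\log\varrho-\varrho)
\]
among the nonnegative trace class operators on $L^2(\R^d)$ whose kernel has a given diagonal $n$. These minimizers are called quantum Maxwellians. They provide the closure relation in the quantum fluid models of Degond, M\'ehats and Ringhofer \cite{DR,DMR}.

M\'ehats and Pinaud \cite{MP2} proved that there is a unique minimizer $\vs$ when
\begin{equation}\label{hyp}
n\geq0,\qquad \sqrt n\in H^1(\R^d),\qquad \int n\,dx=1,\qquad n\log n\in L^1(\R^d).
\end{equation}
Formally, $\vs=\exp(-(-\Delta+A))$ with
\begin{equation}\label{formal}
A=\frac{\Delta\sqrt n}{\sqrt n}+s-g.
\end{equation}
Here $s\geq0$ is the local entropy per particle of $\vs$, and $g\geq0$ is its local kinetic energy per particle in excess of $|\nabla\sqrt n|^2/n$. A priori these two functions are only in $L^1(n\,dx)$, so the meaning of $-\Delta+A$ is not clear.

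On the one-dimensional torus, for $n$ bounded away from zero, $A$ lies in $H^{-1}$ and the KLMN theorem applies \cite{MP1}. This was extended to interacting particles in \cite{SPR}, and other local constraints are studied in \cite{DP2,DP3}. The closest work to ours is that of Duboscq and Pinaud \cite{DP}, who treat $\R^d$ under \eqref{hyp}, with the tacit assumption that $n>0$ a.e. They define a quadratic form $\Qs$ for $-\Delta+A$ on a weighted Sobolev space $H^1_\star$. Their Theorem 2.1 states that $\vs$ is injective, that the eigenvalues of $-\log\vs$ are the successive minima of $\Qs$, and that $H^1_\star$ lies in the form domain $\fH$ of $-\log\vs$. It also states that the restriction of $\Qs$ to the span of the eigenfunctions of $\vs$ is closable, with associated operator $-\log\vs$.

On all of $H^1_\star$, they obtain only that $\Qs$ dominates the form of $-\log\vs$. The Hamiltonian is therefore identified through its own eigenfunctions, and its form domain remains unknown. They leave open whether $\Qs$ is closed, and point to the difficulty of treating the kinetic term as a perturbation.

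We answer these questions. Under \eqref{hyp} alone, with $n$ allowed to vanish, $\Qs$ coincides with the form of $-\log\vs$ on all of $H^1_\star$, and it has a core that depends only on $n$. One may then hope for more: that $g$ always has relative bound less than one, that $\fH$ is an explicit space, and that closedness can be read off from a Hardy inequality for $n$. We show that these three statements hold for all densities exactly when $d=1$. We also prove them in higher dimensions under a condition on $\log n$.

The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:1}--\ref{sec:3}. Three technical lemmas are proved in Section \ref{sec:lem}.

\section{Main results}\label{sec:main}

\paragraph{Notation.} The inner product and norm of $L^2(\R^d)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Positive constants $c,C$ may depend on $n$, and $a\asymp b$ means $cb\leq a\leq Cb$. We set
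\[
w=\sqrt n,\qquad \Omega=\{n>0\},\qquad \Lambda=1+\log_+(1/n),\qquad \eta(t)=t\log t,\qquad \beta(t)=\eta(t)-t.
\]
Elements of $L^2(\Omega)$ are extended by zero, and quotients by $n$ are taken on $\Omega$.

Let $v\in H^1(\R^d)$ be positive a.e.\ on $\Omega$ and zero a.e.\ elsewhere. We denote by $\cW_v$ the space of $u\in L^2(\Omega)$ for which there is $D_vu\in L^2(\Omega)^d$ such that
\[
\nabla(vu)=v\,D_vu+2u\nabla v
\]
in the sense of distributions. The operator $D_v$ is closed. It gives a meaning to $v\nabla(u/v)$, and we write $\nabla f=D_vu/v$ when $u=vf$. If $u\in H^1(\R^d)\cap L^2(\Omega)$ and $u\nabla v/v\in L^2$, then $D_vu=\nabla u-u\nabla v/v$. This applies to the elements of
\[
\cB_v=\{u\in H^1(\R^d):\ |u|\leq Mv\text{ for some constant }M\}.
\]
We abbreviate $\cB_w$ to $\cB$.

\paragraph{Setting of the problem.} For a trace class operator $\varrho=\sum_j\proj{u_j}$, set $n[\varrho]=\sum_j|u_j|^2$, $k[\varrho]=\sum_j|\nabla u_j|^2$ and $E(\varrho)=\int k[\varrho]$. These do not depend on the decomposition, and $n[\cdot]$ extends linearly to all trace class operators. We minimize $F=E+\Tr\beta(\cdot)$ on
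\[
\cA=\{\varrho\geq0:\ n[\varrho]=n,\ E(\varrho)<\infty\}.
\]
We use two known consequences of \eqref{hyp}: $\eta(\varrho)$ is trace class for every $\varrho\in\cA$, by \cite[Corollary 18]{DFLP}, and there is a unique minimizer $\vs$, by \cite{MP2}.

For $\varrho\in\cA$, define the nonnegative functions
\[
g[\varrho]=\frac{k[\varrho]-|\nabla w|^2}{n},\qquad s[\varrho]=-\frac{n[\eta(\varrho)]}{n},
\]
which belong to $L^1(n\,dx)$, and the form
\[
\mathcal Q_\varrho(u)=\|D_wu\|^2+\int(s[\varrho]-g[\varrho])|u|^2dx,\qquad u\in\cB.
\]
For $\varrho=\vs$ we write $g$, $s$ and $\Qs$. This is the form of \cite{DP}, where it is considered on the Hilbert space
\[
H^1_\star=\Big\{u\in H^1(\R^d)\cap L^2(\Omega):\ \int\Big(\frac{|\nabla w|^2}{n}+s\Big)|u|^2dx<\infty\Big\}.
\]
Note that $\cB\subset H^1_\star\subset\cW_w\cap L^2(s\,dx)$.

\begin{theorem}\label{th1}
Let $d\geq1$ and assume \eqref{hyp}. The kernel of $\vs$ is $L^2(\Omega)^\perp$, and the operator $H_\star=-\log\vs$ on $L^2(\Omega)$ is bounded below by a positive constant. Let $\fH$ be its form domain, with norm $\|u\|_\fH=\|H_\star^{1/2}u\|$.
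\begin{itemize}
\item[(i)] For all $u\in\cW_w\cap L^2(s\,dx)$, we have $\int g|u|^2<\infty$, $u\in\fH$ and $\Qs(u)=\|u\|_\fH^2$. Moreover, $\cB$ is dense in $\fH$. Hence $\Qs$ is closable on $H^1_\star$, and its closure is the form of $H_\star$.
\item[(ii)] The function $\Phi=H_\star^{-1}\vs w$ belongs to $\cB$ and is positive a.e.\ on $\Omega$, and $\mu=(\vs w)/\Phi$ is nonnegative. We have
\[
\fH=\cW_\Phi\cap L^2(\mu\,dx),\qquad \|u\|_\fH^2=\|D_\Phi u\|^2+\int\mu|u|^2dx.
\]
\item[(iii)] The minimizer is the only $\varrho\in\cA$ that is injective on $L^2(\Omega)$ and satisfies $\mathcal Q_\varrho(u)=\|(-\log\varrho)^{1/2}u\|^2$ for all $u\in\cB$.
\end{itemize}
\end{theorem}

Theorem \ref{th1} contains \cite[Theorem 2.1]{DP}, and our proof does not use that result. Item (ii) describes $\fH$ in terms of the minimizer. The natural candidate in terms of $n$ alone is
\[
\cD=\cW_w\cap L^2(\Lambda\,dx),\qquad \|wf\|_{\cD}^2=\int n\big(|\nabla f|^2+\Lambda|f|^2\big)dx.
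\]
We will use two conditions on $n$. The first is the Hardy inequality
\begin{equation}\label{H}
\int|\nabla\sqrt n|^2|f|^2dx\leq C\int n\big(|\nabla f|^2+\Lambda|f|^2\big)dx\qquad\text{whenever }wf\in\cB.\tag{H}
\end{equation}
The second is
\begin{equation}\label{T}
n\asymp e^{-\vartheta^2}\ \text{ a.e.\ on }\R^d,\quad\text{for some Lipschitz function }\vartheta\geq1.\tag{T}
\end{equation}
Condition \eqref{T} puts no constraint on $\nabla n$. It holds if $n$ is comparable to a finite sum of Gaussians, to $e^{-|x|^\alpha}$ with $0<\alpha\leq2$, or to a power of $1+|x|$.

\begin{theorem}\label{th2}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] In any dimension, $H^1_\star=\{u\in H^1(\R^d)\cap L^2(\Omega):\int(|\nabla w|^2/n+\Lambda)|u|^2<\infty\}$. This space equals $\cD$ if and only if \eqref{H} holds. If $\Qs$ is closed on $H^1_\star$, then \eqref{H} holds.
\item[(ii)] Suppose that $d=1$, or that \eqref{T} holds. Then $\fH=\cD$ with equivalent norms, and there is $\theta<1$ such that
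\begin{equation}\label{klmn}
\int g|u|^2dx\leq\theta\Big(\|D_wu\|^2+\int s|u|^2dx\Big),\qquad u\in\cD.
\end{equation}
Moreover, $\Qs$ is closed on $H^1_\star$ if and only if \eqref{H} holds.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
\begin{itemize}
\item[(i)] Let $d\geq1$, $\alpha>0$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $n$ be the normalized multiple of $e^{-|x|^2}(2+\sin\langle x\rangle^\alpha)$. Then $\Qs$ is closed on $H^1_\star$ if and only if $\alpha\leq2$.
\item[(ii)] For every $d\geq2$ there is $n$, positive a.e.\ and satisfying \eqref{hyp} and \eqref{H}, such that $\Qs$ is not closed on $H^1_\star$, $\fH\neq\cD$, and \eqref{klmn} fails for every $\theta<1$.
\end{itemize}
\end{theorem}

A few comments are in order. Inequality \eqref{klmn} says that $H_\star$ is given by the KLMN theorem, with $g$ as the perturbation, once the first term of \eqref{formal} is absorbed into the Laplacian. For $d=1$ this holds for every admissible $n$, whatever its zeros and its decay. If $n$ is bounded, positive and $|\nabla\log n|^2\leq C\Lambda$, then \eqref{H} is immediate and \eqref{T} holds with $\vartheta=\sqrt\Lambda$. In that case $\Qs$ is closed and $\fH=H^1(\R^d)\cap L^2(|\log n|\,dx)$. For $d\geq2$ and densities outside \eqref{T}, we do not have a necessary and sufficient condition for closedness in terms of $n$. Theorem \ref{th3}(ii) shows that \eqref{H} is not one.

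\paragraph{Strategy of proof.} We perturb $\vs$ and then restore the density by a multiplication operator, as in \cite{DP}. An elementary entropy inequality replaces the regularizations used there. Closability follows from the ground state representation with respect to the supersolution $\Phi$. Defining singular Schr\"odinger operators in this way goes back to \cite{AHS}, and the density of $\cB_\Phi$ in $\cW_\Phi$ is an elementary relative of the uniqueness theorem of \cite{RZ}.

For Theorem \ref{th2}, we write $g=|\nabla\Gamma|^2$, where $\Gamma$ takes values in the unit sphere of $\ell^2$ and solves an equation of harmonic map type. Stable harmonic maps into spheres, including the Hilbert sphere, are studied in \cite{KS,V}. The additional fact here is that $\Gamma(x)\cdot\Gamma(y)\geq0$. In dimension one, this bounds $\Gamma'$ in terms of a local length scale of the kind used by Otelbaev and by Fefferman and Phong. Under \eqref{T}, it keeps $\Gamma$ locally away from an equator, and we then use the classical idea of \cite{HKW}. In the counterexample, a high radial barrier carries many angular modes of $\vs$ to a small disc, where the potential has the critical Hardy strength.

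\section{Proof of Theorem \ref{th1}}\label{sec:1}

Let $\rho_p=e^{-\lambda_p}$, $p\geq0$, be the nonzero eigenvalues of $\vs$ in nonincreasing order, and let $\phi_p$ be orthonormal eigenfunctions. By uniqueness, $\vs$ commutes with complex conjugation, so we take the $\phi_p$ real. They belong to $\cB$, and $\lambda_p\geq0$. Set
\[
\Gamma=(\sqrt{\rho_p}\,\phi_p/w)_p,\qquad \lambda\Gamma=(\lambda_p\Gamma_p)_p.
\]

\subsection{Preliminary results}

The next two lemmas are proved in Section \ref{sec:lem}.

\begin{lemma}\label{chain}
Let $vf_1,\dots,vf_m\in\cW_v$, and let $T:\mathbb C^m\to\mathbb C$ be bounded and $C^1$ in the real sense, with bounded derivative. Then $vT(f_1,\dots,f_m)\in\cB_v$ and the chain rule holds. If $G\geq0$ and $Gv^2\in L^1$, then $\cB_v$ is dense in $\cW_v\cap L^2(G\,dx)$, and each $u$ has approximations $u_M$ with $|u_M|\uparrow|u|$.
\end{lemma}

\begin{lemma}\label{ent}
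Let $\gamma\geq0$ be trace class, $R$ bounded and $X=R^*R$. Then, with traces in $[-\infty,\infty)$,
\[
\Tr\beta(R\gamma R^*)\leq\Tr\big(X\eta(\gamma)\big)+\Tr\big((X^2-2X)\gamma\big).
\]
\end{lemma}

If $\sigma=\sum_j\proj{wh_j}$ with $\sum_j|h_j|^2=1$, then $\mathrm{Re}\sum_j\bar h_j\nabla h_j=0$, and so $k[\sigma]=|\nabla w|^2+n|\nabla h|^2$. For $\sigma\in\cA$ we therefore have
\begin{equation}\label{Fg}
g[\sigma]=|\nabla h|^2,\qquad F(\sigma)=\|\nabla w\|^2+\int n\,(g[\sigma]-s[\sigma])\,dx-1.
\end{equation}
In particular, $|\Gamma|=1$, $g=|\nabla\Gamma|^2$ and $s=\Gamma\cdot\lambda\Gamma$.

\begin{proposition}\label{gibbs}
Let $u_j\in\cB$ satisfy $\sum_j|u_j|^2\leq Mn$ and $\sum_j\|\nabla u_j\|^2<\infty$, and let $\sigma=\sum_j\proj{u_j}$. Then
\[
\sum_j\Qs(u_j)+\Tr\beta(\sigma)\geq-1,
\]
with equality for the family $(\sqrt{\rho_p}\phi_p)_p$.
\end{proposition}

\begin{proof}
The equality case follows from $g=|\nabla\Gamma|^2$. Let $h=(u_j/w)_j$, $m=|h|^2$ and $m_t=1-t+tm$ for $0\leq t\leq1/2$. Then $|\nabla h|^2\in L^1(n\,dx)$, and $wm\in\cB$ because its partial sums converge in $H^1$. Consider
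\[
\varrho_t=m_t^{-1/2}\big((1-t)\vs+t\sigma\big)m_t^{-1/2}.
\]
This operator corresponds to the unit vector $h_t=m_t^{-1/2}(\sqrt{1-t}\,\Gamma,\sqrt t\,h)$, and
\[
|\nabla h_t|^2\leq m_t^{-1}\big((1-t)g+t|\nabla h|^2\big).
\]
Hence $\varrho_t\in\cA$. Lemma \ref{ent} with $X=1/m_t$, together with the operator convexity of $\eta$, gives
\[
F(\vs)\leq F(\varrho_t)\leq\|\nabla w\|^2+\int\frac n{m_t}\big((1-t)(g-s)+t|\nabla h|^2+1\big)dx-2+t\Tr\big(m_t^{-1}\eta(\sigma)\big).
\]
This shows in particular that $\eta(\sigma)$ is trace class. The right side equals $F(\vs)$ at $t=0$, so its derivative at $0^+$ is nonnegative. That derivative is
\[
\int n\big(|\nabla h|^2+(s-g)m\big)dx+1-\Tr\sigma+\Tr\eta(\sigma),
\]
which proves the claim.
\end{proof}

Applying the proposition to a single normalized $u$ shows that $\Qs\geq0$ on $\cB$.

\subsection{Euler--Lagrange equations}

Fix $p$ and $u\in\cB$, and let $R=I+\eps|u\rangle\langle\phi_p|$ with $\eps$ real. The operator $R\vs R^*$ is obtained from $\vs$ by replacing $\phi_p$ with $\phi_p+\eps u$. Since $X^2-2X=-I+O(\eps^2)$, Lemma \ref{ent} yields
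\[
\Tr\beta(R\vs R^*)\leq\Tr\beta(\vs)-2\eps\rho_p\lambda_p\mathrm{Re}(\phi_p,u)+O(\eps^2).
\]
Proposition \ref{gibbs} then gives $2\eps\rho_p\,\mathrm{Re}[\Qs(\phi_p,u)-\lambda_p(\phi_p,u)]+O(\eps^2)\geq0$ for both signs of $\eps$. Replacing also $u$ by $iu$, we find
\begin{equation}\label{EL}
\Qs(\phi_p,u)=\lambda_p(\phi_p,u),\qquad u\in\cB.
\end{equation}

For real $e\in\ell^2$, the series $w\,e\cdot\Gamma=\sum_pe_p\sqrt{\rho_p}\phi_p$ converges in $H^1$, and its partial sums are bounded by $|e|w$. Thus $w\,e\cdot\Gamma\in\cB$ and, by dominated convergence,
\begin{equation}\label{ELe}
\Qs(w\,e\cdot\Gamma,u)=\int w\,(e\cdot\lambda\Gamma)\,u\,dx,\qquad u\in\cB.
\end{equation}

\subsection{The minimizer is full rank on $L^2(\Omega)$}

For $u\in\cB$, set $u_N=u-\sum_{p\leq N}(\phi_p,u)\phi_p$. By \eqref{EL},
\begin{equation}\label{bessel}
0\leq\Qs(u_N)=\Qs(u)-\sum_{p\leq N}\lambda_p|(\phi_p,u)|^2\leq\Qs(u).
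\end{equation}
As $N\to\infty$, $u_N$ converges to the projection $u_\infty$ of $u$ on $\ker\vs$. We apply Proposition \ref{gibbs} to the orthogonal family made of $\sqrt{\rho_p}\phi_p$, $p\leq N$, and $\sqrt t\,u_N$. This gives
\[
-\sum_{p\leq N}\rho_p+t\Qs(u)+\beta(t\|u_N\|^2)\geq-1.
\]
In the limit, $t\Qs(u)+\beta(t\|u_\infty\|^2)\geq0$ for all $t>0$. Since $\beta'(0^+)=-\infty$, this forces $u_\infty=0$.

The set $\cB$ contains $wC_c^\infty$ and is dense in $L^2(\Omega)$. Hence $(\phi_p)$ is a basis of $L^2(\Omega)$. In particular $\vs$ has infinite rank, so $\rho_0<1$ and $\lambda_0>0$. By \eqref{bessel}, $\|u\|_\fH^2\leq\Qs(u)$ on $\cB$, with equality on the span of the $\phi_p$.

\subsection{Conclusion}

\step1 \emph{Positivity.} For real $u$ in the span of the $\phi_p$, we have $|u|\in\cB$ and
\[
\||u|\|_\fH^2\leq\Qs(|u|)=\Qs(u)=\|u\|_\fH^2.
\]
This extends to all real $u\in\fH$ by lower semicontinuity. By the first Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, $e^{-tH_\star}$ preserves positivity. The kernel of $\vs$ is $w(x)w(y)\Gamma(x)\cdot\Gamma(y)$, so
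\begin{equation}\label{pos}
\Gamma(x)\cdot\Gamma(y)\geq0\qquad\text{a.e.\ on }\Omega\times\Omega.
\end{equation}
Also $\vs w\geq0$ and $\Phi=\int_1^\infty e^{-tH_\star}w\,dt\geq0$.

Suppose that $\Phi$ vanishes on a set $A\subset\Omega$. Then $(1_Aw,e^{-tH_\star}w)=0$ for $t>1$, hence for all $t>0$ by analyticity. Letting $t\to0$ shows that $A$ is a null set. Finally, $\Phi=w\,e\cdot\Gamma$ with $e_p=\lambda_p^{-1}\sqrt{\rho_p}(\phi_p,w)$. By \eqref{ELe}, $\Phi\in\cB$ and $\Qs(\Phi,u)=\int\mu\Phi u$ for $u\in\cB$.

\step2 \emph{Ground state representation.} Let $\varphi=\Phi/w$ and $u=wf\in\cB$. Testing the last identity with $w|f|^2/(\varphi+\eps)$ gives
\[
\int n\Big(|\nabla f|^2+\frac{(s-g)\varphi}{\varphi+\eps}|f|^2\Big)dx
=\int n\Big(\Big|\nabla f-\frac{f\nabla\varphi}{\varphi+\eps}\Big|^2+\frac{\mu\varphi}{\varphi+\eps}|f|^2\Big)dx.
\]
For $f=1$, monotone convergence yields
\begin{equation}\label{logphi}
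\int n\Big(\frac{|\nabla\varphi|^2}{\varphi^2}+\mu\Big)dx\leq\int ns\,dx<\infty.
\end{equation}
We can then let $\eps\to0$ for general $f$, by dominated convergence. We obtain $u\in\cW_\Phi$ and
\[
\Qs(u)=\mathfrak q(u):=\|D_\Phi u\|^2+\int\mu|u|^2dx.
\]

The form $\mathfrak q$ is closed on $\mathcal V=\cW_\Phi\cap L^2(\mu\,dx)$. We have $\cB_\Phi\subset\cB\subset\mathcal V$, and $\cB_\Phi$ is dense in $\mathcal V$ by Lemma \ref{chain}. So \eqref{EL} extends to $\mathfrak q(\phi_p,u)=\lambda_p(\phi_p,u)$ for all $u\in\mathcal V$. The self-adjoint operator associated with $\mathfrak q$ thus has the eigenbasis $(\phi_p)$ and the eigenvalues $(\lambda_p)$, and it equals $H_\star$. This proves (ii), the density of $\cB$ in $\fH$, and the identity $\Qs(u)=\|u\|_\fH^2$ on $\cB$.

Now let $u\in\cW_w\cap L^2(s\,dx)$, with approximations $u_M\in\cB$ from Lemma \ref{chain}. Since $\Qs(u_M)\geq0$, monotone convergence gives $\int g|u|^2<\infty$ and $\Qs(u_M)\to\Qs(u)$. Since $g\geq0$, the family $(u_M)$ is Cauchy in $\fH$. This proves (i).

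\step3 \emph{Uniqueness.} The minimizer has the properties listed in (iii). Let $\varrho$ have them too, and let $\sigma=\sum_j\sigma_j\proj{\psi_j}$ be the spectral decomposition of an element of $\cA$. By \eqref{Fg},
\[
\sum_j\sigma_j\mathcal Q_\varrho(\psi_j)=\int n\,(g[\sigma]-g[\varrho]+s[\varrho])\,dx.
\]
It follows that $F(\sigma)-F(\varrho)=\Tr\sigma(\log\sigma-\log\varrho)$. This relative entropy is nonnegative, so $\varrho=\vs$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:2}

\subsection{Preliminary results and proof of item (i)}

Set $a=1/(d+2)$ and
\[
n_a=\sum_p\rho_p^{1-a}\phi_p^2,\qquad \ell=1+\log(n_a/n),
\]
so that $1\leq\ell\leq\Lambda+\log_+n_a$. The following lemma is proved in Section \ref{sec:lem}.

\begin{lemma}\label{ell}
\begin{itemize}
\item[(a)] $s\leq|\lambda\Gamma|\leq(d+2)\ell$.
\item[(b)] The integrals of $n_a$ over unit cubes are uniformly bounded. If $d=1$, then $n_a\in L^\infty$.
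\item[(c)] $\int(\ell+\Lambda)|u|^2dx\leq C\|u\|_\fH^2$ for all $u\in\fH$.
\end{itemize}
\end{lemma}

By (b), $\log_+n_a$ is uniformly locally in $L^d$. The Sobolev inequality on unit cubes then gives, for every $\tau>0$ and $u\in H^1(\R^d)$,
\begin{equation}\label{inf}
\int|u|^2\log_+n_a\,dx\leq\tau\|\nabla u\|^2+C_\tau\|u\|^2.
\end{equation}
For $u\in H^1(\R^d)\cap L^2(\Omega)$, we deduce from (a) that
\begin{equation}\label{sinf}
\int s|u|^2dx\leq\tau\|\nabla u\|^2+C_\tau\int\Lambda|u|^2dx.
\end{equation}
Conversely, $\int\Lambda|u|^2\leq C\Qs(u)\leq C\|u\|^2_{H^1_\star}$ on $H^1_\star$, by (c). This proves the formula for $H^1_\star$, with equivalent norms, and shows that $H^1_\star$ embeds continuously in $\cD$.

Inequality \eqref{H} says that the norms of $H^1_\star$ and $\cD$ are equivalent on $\cB$, which is dense in $\cD$. By the open mapping theorem, it is therefore equivalent to $H^1_\star=\cD$. Next, \eqref{sinf} with $\tau$ small and the identity $u\nabla w/w=\nabla u-D_wu$ show that \eqref{H} follows from
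\begin{equation}\label{suff}
\|\nabla u\|^2\leq C\Big(\|D_wu\|^2+\int(1+s)|u|^2dx\Big),\qquad u\in\cB.
\end{equation}
By Theorem \ref{th1}, $\Qs$ is closed on $H^1_\star$ if and only if $H^1_\star=\fH$. In that case $\|\nabla u\|^2\leq C\Qs(u)$ by the open mapping theorem, and this implies \eqref{suff}. Item (i) is proved.

For item (ii), it is enough to prove the two estimates
\begin{equation}\label{two}
\int s|u|^2dx\leq C\|u\|_{\cD}^2,\qquad \|D_wu\|^2\leq C\|u\|_\fH^2,\qquad u\in\cB.
\end{equation}
Indeed, together with Lemma \ref{ell}, they show that $\|u\|_\fH^2$, $\|u\|_{\cD}^2$ and $\|D_wu\|^2+\int s|u|^2$ are equivalent on $\cB$, which is dense in both $\fH$ and $\cD$. This gives $\fH=\cD$ and \eqref{klmn}. The criterion for closedness then follows from item (i).

\subsection{The one-dimensional case}

Here $s\leq3\ell\leq C\Lambda$ by Lemma \ref{ell}, which gives the first estimate in \eqref{two}. For the second, we use continuous representatives and fix a connected component $J$ of the open set $\Omega$.

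\step1 \emph{Change of variable.} By \eqref{logphi}, the functions $\log(\varphi+\eps)$ are equicontinuous on compact subintervals of $J$. Hence $\Phi>0$ everywhere on $J$. The function $\Phi$ is bounded, and $\Phi(x)^2\leq C|x-x_0|$ near a finite endpoint $x_0$ of $J$. The variable $\xi$ defined by $d\xi=dx/\Phi^2$ therefore ranges over all of $\R$. A dot will denote $d/d\xi$.

Let $Y=\Gamma/\varphi$, so that $Y_p=\sqrt{\rho_p}\phi_p/\Phi$. Equation \eqref{EL} and Theorem \ref{th1}(ii) give $\ddot Y_p=\Phi^4(\mu-\lambda_p)Y_p$. By Lemma \ref{ell}(a),
\[
|\ddot Y|\leq q|Y|,\qquad q:=\Phi^4(\mu+3\ell)>0,
\]
and $q\in L^1(d\xi)$ by \eqref{logphi} and $\ell\leq C\Lambda$. Thus $Y$ is $C^1$ with values in $\ell^2$, and $Y(\xi)\cdot Y(\xi')\geq0$ everywhere by \eqref{pos}.

\step2 \emph{A pointwise bound.} Define the locally bounded function $r=r(\xi)>0$ by
\[
r\int_{\xi-r}^{\xi+r}q=\frac1{10}.
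\]
Let $A=|Y(\xi)|$, $B=r|\dot Y(\xi)|$, and let $M$ be the maximum of $|Y|$ on $[\xi-r,\xi+r]$. On this interval, the remainder in the first order Taylor expansion of $Y$ at $\xi$ has norm at most $M/10$. Hence $M\leq A+B+M/10$, and the remainder is at most $(A+B)/9$. It follows that
\[
0\leq Y(\xi+r)\cdot Y(\xi-r)\leq A^2-B^2+\tfrac{19}{81}(A+B)^2.
\]
So $B-A\leq(A+B)/4$, and $B\leq2A$. Since $|Y|=1/\varphi$, we have proved that
\begin{equation}\label{pointwise}
|\dot\varphi|/\varphi\leq2/r.
\end{equation}

\step3 \emph{A Hardy inequality.} We claim that every bounded $v\in H^1_{\rm loc}(\R)$ satisfies
\begin{equation}\label{hardy1}
\int\frac{|v|^2}{r^2}d\xi\leq C\int(|\dot v|^2+q|v|^2)d\xi
\end{equation}
with an absolute constant. Cutting off at scale $R$ costs $O(1/R)$ in $\int|\dot v|^2$, so we may assume that $v$ has compact support.

Solve $\ddot\psi=q\psi$ to the right of a point $\xi_0$, with $\psi(\xi_0)=1$ and $\dot\psi(\xi_0)=0$. We choose $\xi_0<\xi-r(\xi)$ for all $\xi$ in the support of $v$. Then $\omega_-=\dot\psi/\psi$ is nonnegative and $\dot\omega_-+\omega_-^2=q$. Multiplying by $|v|^2$ and integrating by parts gives
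\[
\int\omega_-^2|v|^2\leq4\int|\dot v|^2+2\int q|v|^2.
\]
Let $m_-=\int_{\xi-r}^\xi q$. Since $\psi$ is nondecreasing and convex,
\[
\dot\psi(\xi)\geq m_-\psi(\xi-r)\geq m_-\big(\psi(\xi)-r\dot\psi(\xi)\big).
\]
Thus $m_-\leq(1+rm_-)\omega_-\leq\frac{11}{10}\omega_-$. The same construction from the right gives a function $\omega_+$ that controls $\int_\xi^{\xi+r}q$. Adding the two bounds, we get $1/r\leq11(\omega_-+\omega_+)$, and \eqref{hardy1} follows.

\step4 Let $u=\Phi v\in\cB_\Phi$. We have $D_wu=D_\Phi u+u\varphi'/\varphi$ and, by \eqref{pointwise} and \eqref{hardy1},
\[
\int_J|u|^2\frac{\varphi'^2}{\varphi^2}dx=\int|v|^2\frac{\dot\varphi^2}{\varphi^2}d\xi\leq C\int_J\big(|D_\Phi u|^2+(\mu+3\ell)|u|^2\big)dx.
\]
We sum over $J$ and use Lemma \ref{ell}(c) to get $\|D_wu\|^2\leq C\|u\|_\fH^2$. This extends to $\fH$, because $\cB_\Phi$ is dense and $D_w$ is closed.

\subsection{Higher dimensions}

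Let $d\geq2$ and assume \eqref{T}, so that $\Lambda\asymp\vartheta^2$. For $u=wf\in\cB$, the function $\tilde u=e^{-\vartheta^2/2}f$ satisfies $|\tilde u|\asymp|u|$ and $\|\tilde u\|_{H^1}\leq C\|u\|_{\cD}$. Applying \eqref{inf} to $\tilde u$ gives the first estimate in \eqref{two}.

For the second, fix $x_0\in\R^d$ and $0<\delta\leq1/4$. Let $r=\delta/\vartheta(x_0)$ and $B_\rho=B(x_0,\rho)$. Until $\delta$ is fixed, constants are independent of $x_0$ and $\delta$. On $B_{4r}$ we have $|\vartheta^2-\vartheta(x_0)^2|\leq C$, so $n\asymp e^{-\vartheta(x_0)^2}$. By Lemma \ref{ell}(b),
\begin{equation}\label{ellsmall}
r\|\ell\|_{L^d(B_{4r})}\leq Cr^2\vartheta(x_0)^2+Cr\leq C\delta.
\end{equation}

\step1 \emph{A positive component of $\Gamma$.} Let $\chi$ be a standard cutoff between $B_{2r}$ and $B_{4r}$. The inequality $\Qs(w\chi)\geq0$, Lemma \ref{ell}(a) and \eqref{ellsmall} give
\[
\int_{B_{2r}}|\nabla\Gamma|^2\leq Cr^{d-2}.
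\]
For $M\geq1$, the ball $B_{2r}$ contains at least $cM^d$ disjoint balls of radius $r/M$. On one of them, say $B'$, we have $\int_{B'}|\nabla\Gamma|^2\leq CM^{-d}r^{d-2}$. Let $e$ be the mean of $\Gamma$ on $B'$. By the Poincar\'e inequality,
\[
1-|e|^2=\frac1{|B'|}\int_{B'}|\Gamma-e|^2\leq CM^{-2}.
\]
We fix $M$ so that the right side is at most $1/2$. By \eqref{pos}, the function $\psi=e\cdot\Gamma$ satisfies
\[
0\leq\psi\leq1,\qquad \int_{B_{2r}}\psi\geq|B'|\,|e|^2\geq cr^d.
\]

\step2 \emph{A lower bound.} By \eqref{ELe} and Lemma \ref{ell}(a), every $h\geq0$ with $wh\in\cB$ satisfies
\begin{equation}\label{super}
\int n\nabla\psi\cdot\nabla h\,dx\geq\int n\,(g\psi-C\ell)\,h\,dx.
\end{equation}
In particular $-\mathrm{div}(n\nabla\psi)\geq-Cn\ell$ in $B_{4r}$. After division by $e^{-\vartheta(x_0)^2}$, this inequality is uniformly elliptic. The weak Harnack inequality for nonnegative supersolutions \cite[Theorem 8.18, with $p=1$ and $q=2d$]{GT} states that
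\[
r^{-d}\int_{B_{2r}}\psi\leq C\Big(\inf_{B_r}\psi+r\|\ell\|_{L^d(B_{4r})}\Big).
\]
In view of \eqref{ellsmall}, we can fix $\delta$ small enough that $\psi\geq2\kappa$ on $B_r$, with $\kappa>0$ independent of $x_0$. We also require that $\delta\,\mathrm{Lip}(\vartheta)\leq1/10$.

\step3 Let $wf\in\cB$ be supported in $B_r$, and take $h=|f|^2/(\psi-\kappa)$ in \eqref{super}. Since $\nabla\psi\cdot\nabla h\leq|\nabla f|^2$ and $\psi/(\psi-\kappa)\geq1/(1-\kappa)$, we obtain
\[
\int ng|f|^2dx\leq(1-\kappa)\int n|\nabla f|^2dx+C\int n\ell|f|^2dx.
\]
The radius $\delta/\vartheta$ is $\frac1{10}$-Lipschitz. A Whitney-type covering therefore gives a locally finite family of real cutoffs $\chi_j$, each supported in one of the balls $B_r$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\leq C\vartheta^2$. We apply the last estimate to each $\chi_jf$ and use
\begin{equation}\label{ims}
\sum_j|\nabla(\chi_jf)|^2=|\nabla f|^2+|f|^2\sum_j|\nabla\chi_j|^2.
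\end{equation}
This gives $\int g|u|^2\leq(1-\kappa)\|D_wu\|^2+C\int(\ell+\Lambda)|u|^2$ for all $u\in\cB$. Hence, by Lemma \ref{ell}(c),
\[
\kappa\|D_wu\|^2\leq\Qs(u)+C\int(\ell+\Lambda)|u|^2dx\leq C\|u\|_\fH^2.
\]
This completes the proof of Theorem \ref{th2}. \qed

\section{Proof of Theorem \ref{th3}}\label{sec:3}

\subsection{Oscillating densities}

The density in item (i) satisfies \eqref{hyp}, and \eqref{T} with $\vartheta=\langle x\rangle$. By Theorem \ref{th2}, we only have to decide when \eqref{H} holds. If $\alpha\leq2$, it does, because $|\nabla w|^2/n\leq C\Lambda$.

Let $\alpha>2$, and take $f(x)=\chi(|z|(x-z))$ with $0\neq\chi\in C_c^\infty$ and $|z|$ large. On the support of $f$,
\[
n\asymp e^{-|z|^2},\qquad \frac{|\nabla w|^2}n\geq c|z|^{2\alpha-2}\cos^2\langle x\rangle^\alpha-C|z|^2.
\]
In the radial direction, the phase $\langle x\rangle^\alpha$ runs through about $|z|^{\alpha-2}$ periods on this support. The left side of \eqref{H} is thus at least $c|z|^{2\alpha-2}\int n|f|^2$, while the right side is at most $C|z|^2\int n|f|^2$. So \eqref{H} fails.

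\subsection{The Hardy inequality is not sufficient when $d\geq2$}

We first choose a Hamiltonian, and then let $n$ be the density of its Gibbs state. We start with $d=2$ and polar coordinates $(r,\theta)$.

\step1 \emph{An operator on a disc.} Fix an integer $N\geq2$. All limits in Steps 1--3 are taken as $\eps\to0$ with $N$ fixed. Set $L=\eps^{-3/2}$ and $\delta=\eps^{7/8}$, so that
\[
L\eps\to\infty,\qquad L\delta\to\infty,\qquad L\ll\delta^{-2}\ll\eps^{-2}.
\]
For $r<\eps$, let $y=N^{-1}+\log(\eps/r)$. Let $\mathsf h=-\Delta+V$ be the Dirichlet form sum on the disc $\{r<N+\delta\}$, where
\[
V=\frac1{r^2}\Big(1-\frac1{4y^2}\Big)\ \text{ if }r<\eps,\qquad V=L^2\ \text{ if }\eps<r<N,\qquad V=0\ \text{ if }r>N.
\]
The negative part $V_-$ is supported in $\{y\leq1/2\}$, where $V_-\leq(2ry)^{-2}\leq N^2\eps^{-2}$.

Writing $u=\sqrt y\,v$, we have
\begin{equation}\label{crit}
\int_{1/N}^\infty\Big(|\partial_yu|^2-\frac{|u|^2}{4y^2}\Big)dy=\int_{1/N}^\infty y|\partial_yv|^2dy-\frac N2|u|^2\Big|_{r=\eps}.
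\end{equation}
For small $\eps$, the boundary term is absorbed by means of the trace inequality
\[
L\eps\int|u(\eps,\theta)|^2d\theta\leq C\int_{\eps<r<2\eps}(|\nabla u|^2+L^2|u|^2)dx.
\]
Keeping the term $r^{-2}$ of $V$, we obtain
\begin{equation}\label{inner}
\int_{r<N-\delta}(|\nabla u|^2+V|u|^2)dx\geq\eps^{-2}\int_{r<N-\delta}|u|^2dx.
\end{equation}
In particular $\mathsf h\geq0$.

\step2 \emph{The angular modes.} Let $m\in\mathbb Z$ with $|m|\leq N$. Denote by $E_m<E_m'$ the first two eigenvalues of $\mathsf h$ on functions of the form $\psi(r)e^{im\theta}$. Let $\psi_m>0$ be the first radial profile, normalized in $L^2(r\,dr)$.

We use Dirichlet and Neumann bracketing at $r=N-\delta$. By \eqref{inner}, the inner region has no spectrum below $\eps^{-2}$. After rescaling by $\delta$, the outer problem converges to the Dirichlet problem on $(0,1)$, because $L\delta\to\infty$. Therefore
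\[
\delta^2E_m\to\pi^2,\qquad \delta^2E_m'\to4\pi^2.
\]
We now describe $\psi_m$ in each of the three regions. Below, $I_m$ and $K_m$ are the modified Bessel functions.

For $r<\eps$, $\psi_m$ is the decaying solution of
\[
-\partial_y^2\psi+\Big(\kappa_m^2-\frac1{4y^2}\Big)\psi=E_mr^2\psi,\qquad \kappa_m=\sqrt{1+m^2}.
\]
The coefficient $E_mr^2$ is at most $CE_m\eps^2e^{-2y}$, and $E_m\eps^2\to0$. Hence, in $C^1([1/N,1])$,
\[
\frac{\psi_m}{\psi_m(\eps)}\to q_m(y):=\sqrt{Ny}\,\frac{K_0(\kappa_my)}{K_0(\kappa_m/N)}.
\]
In particular, $\psi_m'(\eps)/\psi_m(\eps)=O(1/\eps)=o(L)$.

For $\eps<r<N$, $\psi_m$ is a combination of $I_m(\omega_mr)$ and $K_m(\omega_mr)$, where $\omega_m=(L^2-E_m)^{1/2}\sim L$. Since $\omega_m\eps\to\infty$, the large argument asymptotics of these functions give, uniformly in $r$,
\[
\psi_m(r)\sim\psi_m(\eps)\sqrt{\eps/r}\,\cosh\big(\omega_m(r-\eps)\big),\qquad \psi_m'(N)\sim L\psi_m(N).
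\]

For $N<r<N+\delta$, after rescaling, $\psi_m$ is asymptotic in $C^1$ to a multiple of $\sin(\pi(r-N)/\delta)$. The previous formulas show that this shell carries a fraction $1-o(1)$ of the mass. Thus $\psi_m'(N)\sim\pi\sqrt{2/(N\delta^3)}$, independently of $m$.

These formulas also give $\int r^{-2}\psi_0^2\,r\,dr\to N^{-2}$. Using $\psi_0$ as a trial function, we get $0\leq E_m-E_0\leq2$ for small $\eps$. Then $\omega_m-\omega_0\to0$, and consequently
\[
\psi_m(\eps)\sim\psi_0(\eps)\geq e^{-LN}.
\]

\step3 \emph{A lower bound on $g$.} Write $n[e^{-\mathsf h}]=\sum_{m\in\mathbb Z}n_m(r)$, where $n_m$ is the contribution of the mode $m$. By the Feynman--Kac formula, the diagonal of $e^{-\eps^2\mathsf h}$ is at most $e^{N^2}\eps^{-2}$. For $|m|\leq N$, the excited states therefore contribute to $n_m$ at most
\[
e^{-(1-\eps^2)E_m'}e^{N^2}\eps^{-2}\leq e^{-3\pi^2\delta^{-2}}.
\]
On $\{1/N\leq y\leq1\}$, this is negligible compared with $e^{-E_m}\psi_m^2$, because $L\ll\delta^{-2}$. So for $\eps$ small enough,
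\[
n_m\asymp e^{-E_0}\psi_0(\eps)^2q_m(y)^2\qquad(|m|\leq N,\ 1/N\leq y\leq1).
\]
Here and in the rest of this step, all constants are absolute.

Fix $y\in[1/N,1]$ and let $M=\lfloor1/y\rfloor$. Since $K_0(t)\asymp\log(e/t)$ on $(0,\sqrt2]$,
\[
q_m(y)^2\asymp Ny\,\frac{\log^2(e/(\kappa_my))}{\log^2(eN/\kappa_m)},\qquad |m|\leq M.
\]
The denominator is at least $c\log^2(eNy)$, and it is comparable to this quantity when $|m|\geq M/2$. Moreover, $\sum_{|m|\leq M}\log^2(e/(\kappa_my))\leq CM$. It follows that
\[
\sum_{|m|<M/2}n_m\leq C\sum_{M/2\leq|m|\leq M}n_m,\qquad\text{and so}\qquad \sum_{m\in\mathbb Z}m^2n_m\geq\frac c{y^2}\sum_{m\in\mathbb Z}n_m.
\]
The angular part of $k[e^{-\mathsf h}]$ is $r^{-2}\sum m^2n_m$. Its radial part is at least $|\nabla\sqrt{n[e^{-\mathsf h}]}|^2$, since the density is radial. Let $g_{\mathsf h}$ be the function $g[e^{-\mathsf h}]$, computed with the density of $e^{-\mathsf h}$. We have shown that $g_{\mathsf h}\geq c(ry)^{-2}$ on $\{y\leq1\}$. Therefore
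\begin{equation}\label{Vg}
V_-\leq C_0\,g_{\mathsf h},\qquad\text{with $C_0$ independent of $N$.}
\end{equation}

\step4 \emph{The density.} For each $N\geq2$, fix $\eps_N\leq1/N$ small enough for Steps 1--3. Translate the corresponding disc to have center $(4N^2,0)$. The discs then have disjoint closures. Let $U$ be the translate of $V+\eps_N^{-2}$ on the $N$-th disc, and let $U=|x|^2$ outside the discs. Let $\mathsf H=-\Delta+U$, with Dirichlet conditions on all the circles, and let $\mathsf H_N$ be its part on the $N$-th disc.

We have $\mathsf H_N\geq\eps_N^{-2}\geq N^2$. Thus, as forms on that disc,
\[
U_-\leq N^2\mathsf H_N,\qquad -\Delta+U_+\leq(1+N^2)\mathsf H_N.
\]
Comparison with the Dirichlet Laplacian gives $\Tr e^{-\mathsf H_N/4}\leq CN^4$, and so $\Tr e^{-\mathsf H_N/2}\leq CN^4e^{-N^2/4}$. The exterior part is bounded below by the harmonic oscillator.

Hence $Z=\Tr e^{-\mathsf H}$ is finite, and $\varrho=e^{-\mathsf H}/Z$ has finite kinetic energy. Its density $n$ is positive a.e.\ and satisfies $\int(|U|+|x|^2)n<\infty$. Since $|\nabla w|^2\leq k[\varrho]$, we have $w\in H^1$. Together with the finite second moment, this gives $n\log n\in L^1$. So \eqref{hyp} holds.

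Every $u\in\cB$ vanishes on the circles, as $w$ does, and belongs to the form domain of $\mathsf H$. For $\sigma\in\cA$ we thus have $\Tr(\mathsf H\sigma)=E(\sigma)+\int Un$. The Gibbs variational principle now shows that $\varrho=\vs$. By Theorem \ref{th1},
\begin{equation}\label{QU}
\Qs(u)=\|\nabla u\|^2+\int(U+\log Z)|u|^2dx,\qquad u\in\cB.
\end{equation}
Multiplying a density operator by a constant does not change $g$. So \eqref{Vg} gives $U_-\leq C_0g$.

\step5 \emph{Conclusion.} By \eqref{QU}, $\|\nabla u\|^2\leq\Qs(u)+C_0\int g|u|^2+C\|u\|^2$ on $\cB$. Since $\Qs\geq0$, both $\Qs(u)$ and $\int g|u|^2$ are at most $\|D_wu\|^2+\int s|u|^2$. This proves \eqref{suff}, and hence \eqref{H}.

On the $N$-th disc, let
\[
u_N=\sqrt y\,\sin\frac{\pi\log(Ny)}{\log N}\qquad\text{for }1/N\leq y\leq1,
\]
and let $u_N=0$ elsewhere. Then $u_N\in\cB$, because $n$ is bounded below on its support. We have
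\[
\eps_N^{-2}\|u_N\|^2\leq\int\frac{u_N^2}{r^2}dx\leq2\pi,\qquad \int\frac{u_N^2}{4r^2y^2}dx=\frac\pi4\log N,
\]
and, by \eqref{crit},
\[
\|\nabla u_N\|^2-\int\frac{u_N^2}{4r^2y^2}dx=\frac{\pi^3}{\log N}.
\]
So $\Qs(u_N)$ is bounded, while $\|\nabla u_N\|\to\infty$. Thus $\Qs$ is not closed on $H^1_\star$, and $\fH\neq H^1_\star=\cD$. If \eqref{klmn} held with some $\theta<1$, then \eqref{suff} would give $\|\nabla u\|^2\leq C\Qs(u)$ on $\cB$, which is false.

For $d\geq3$, add to $\mathsf H$ the harmonic oscillator in the remaining $d-2$ variables. The Gibbs state is then a tensor product, so $g$ can only increase, while $U_-$ can only decrease. Steps 4 and 5 apply, with $u_N$ multiplied by a fixed nonzero function in $C_c^\infty(\R^{d-2})$. \qed

\section{Proofs of some lemmas}\label{sec:lem}

\subsection{Proof of Lemma \ref{chain}}

Write $u_i=vf_i$. The functions $v$ and $vu_i$ are in $W^{1,1}_{\rm loc}$, so they are locally absolutely continuous on almost every line parallel to a given axis. On the open subset $\{v>0\}$ of such a line, $f_i=vu_i/v^2$ is locally absolutely continuous. Its derivative is the corresponding component of $D_vu_i/v$.

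Since $T$ is bounded, $vT(f)$, extended by zero, is continuous on the line. On $\{v>0\}$ its derivative is the corresponding component of $T(f)\nabla v+T'(f)D_vu$, which is square integrable. Therefore $vT(f)$ is locally absolutely continuous on the whole line. This gives $vT(f)\in H^1(\R^d)$ and the chain rule.

For the density statement, take $u_M=vT_M(u/v)$ with $T_M(z)=z(1+|z|^2/M^2)^{-1/2}$. We have $|T_M(z)|\uparrow|z|$, $|T_M'|\leq1$ and $T_M'\to I$ pointwise. The conclusion follows by dominated convergence. \qed

\subsection{Proof of Lemma \ref{ent}}

The argument is the usual comparison of relative entropy with the $\chi^2$ divergence. The operator $A=\gamma^{1/2}X\gamma^{1/2}$ has the same nonzero eigenvalues as $R\gamma R^*$. Let $(\alpha_i,a_i)$ and $(\gamma_j,b_j)$ be the eigenpairs of $A$ and $\gamma$ with nonzero eigenvalues, and let $c_{ij}=|(a_i,b_j)|^2$. Each $a_i$ is orthogonal to $\ker\gamma$, so $\sum_jc_{ij}=1$.

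From $\log t\leq t-1$ we get
\[
\beta(\alpha_i)\leq\alpha_i\log\gamma_j+\alpha_i^2/\gamma_j-2\alpha_i.
\]
We sum this inequality with the weights $c_{ij}$, using
\[
\sum_ic_{ij}\alpha_i=\gamma_j(b_j,Xb_j),\qquad \sum_{i,j}c_{ij}\frac{\alpha_i^2}{\gamma_j}=\sum_j\|\gamma^{1/2}Xb_j\|^2\leq\Tr(X^2\gamma).
\]
This proves the lemma. All sums are well defined, since only finitely many eigenvalues exceed one. \qed

\subsection{Proof of Lemma \ref{ell}}

\step1 We prove (a). The weights $\Gamma_p^2$ sum to one, and $\sum_p\Gamma_p^2e^{a\lambda_p}=n_a/n$. The function $(1+\log t)^2$ is concave on $[1,\infty)$, so Jensen's inequality gives $\sum_p\Gamma_p^2(1+a\lambda_p)^2\leq\ell^2$. Hence $a|\lambda\Gamma|\leq\ell$. Also, $s=\Gamma\cdot\lambda\Gamma\leq|\lambda\Gamma|$.

\step2 We prove (b). Let $(\nu_j,e_j)$ be the Neumann eigenpairs of a unit cube $Q$, with $e_j$ extended by zero. Then
\[
\sum_j(1+\nu_j)(e_j,\vs e_j)=\int_Q(n+k[\vs])\leq1+E(\vs).
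\]
The inequalities of Jensen and H\"older give
\[
\int_Qn_a=\sum_j(e_j,\vs^{1-a}e_j)\leq\sum_j(e_j,\vs e_j)^{1-a}\leq(1+E(\vs))^{1-a}\Big(\sum_j(1+\nu_j)^{-d-1}\Big)^a.
\]
The right side is finite and does not depend on $Q$.

We also have $\vs\leq(1+E(\vs))(1-\Delta)^{-1}$. If $d=1$, the operator monotonicity of $t^{2/3}$ gives $\vs^{2/3}\leq C(1-\Delta)^{-2/3}$. The kernel of the last operator is bounded, so $n_a\in L^\infty$.

\step3 We prove (c). Let $G\geq0$ be bounded, and let $Z_G=\int ne^G$. The operator $e^{G/2}\vs e^{G/2}$ has trace $Z_G$, so $\vs\leq Z_Ge^{-G}$. The operator monotonicity of the logarithm yields
\[
\int G|u|^2dx\leq\|u\|_\fH^2+\|u\|^2\log Z_G.
\]
By monotone convergence, this remains true for unbounded $G$ with $Z_G<\infty$. Take $G=1_Q\ell$ or $G=1_Q\Lambda$, where $Q$ is a cube of side $2$. Then $Z_G\leq C$ uniformly in $Q$, by (b) and because $ne^\Lambda=e\max(n,1)$ on $\Omega$.

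Now choose a smooth $\mathbb Z^d$-periodic partition $\sum_j\chi_j^2=1$, with each $\chi_j$ supported in such a cube. For $u\in\cB$, Theorem \ref{th1} and \eqref{ims} give
\[
\int(\ell+\Lambda)|u|^2dx\leq\sum_j\big(2\Qs(\chi_ju)+C\|\chi_ju\|^2\big)\leq2\Qs(u)+C\|u\|^2\leq C\|u\|_\fH^2.
\]
The estimate extends to $\fH$ by density and Fatou's lemma. \qed

\end{document}
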